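# A short proof of the high-order precision of adjusted empirical likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Chen (2010) showed that adjusted empirical likelihood, with adjustment level equal to half the Bartlett factor, has a chi-square approximation with error $O(n^{-2})$. We give a short proof that does not assume Bartlett correctability, expand the Lagrange multiplier, or compute the cumulants of the signed root. Its only substantial input is the Edgeworth theorem for sums of i.i.d. vectors. Like the original argument, it uses Cramér's condition for the monomials of degree at most three in the estimating function. The published statement imposes that condition on the estimating function alone. In a separate section we prove that the theorem is false under this literal reading.

## 1. Results

Let $X_1,\dots,X_n$ be i.i.d., and let $g(X;\theta_0)\in\mathbb R^q$ have mean zero and positive definite covariance $\Sigma$. Empirical likelihood is invariant under invertible linear maps, so we work with $Y_i=\Sigma^{-1/2}g(X_i;\theta_0)$. The adjusted empirical likelihood ratio of Chen, Variyath and Abraham [8] adds the point $Y_{n+1}=-a_n\bar Y$:
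$$
R_n(\theta_0;a_n)=-2\sup\Big\{\sum_{i=1}^{n+1}\log\big((n+1)w_i\big):\ w_i\ge0,\ \sum w_i=1,\ \sum w_iY_i=0\Big\}.
$$

For a symmetric tensor $T$, write $T[s^k]$ for its contraction with $k$ copies of $s$, and $\|T\|^2$ for the sum of its squared entries. Put $\varepsilon=n^{-1/2}$, $\alpha=EY^{\otimes3}$, $\beta=EY^{\otimes4}$, and
$$
S=\varepsilon\sum_{i\le n}Y_i,\qquad B=\varepsilon\sum_{i\le n}(Y_iY_i^T-I),\qquad C=\varepsilon\sum_{i\le n}(Y_i^{\otimes3}-\alpha),\qquad H=\alpha[S].
$$
Liu and Chen's signed root $\sqrt n(R_1+R_2+R_{3a})$ is
$$
Q=S+\varepsilon r_2+\varepsilon^2(r_3-aS),\tag{1}
$$
where
$$
r_2=\big(\tfrac13H-\tfrac12B\big)S,\qquad
r_3=\big(\tfrac38B^2-\tfrac5{12}(HB+BH)+\tfrac49H^2\big)S+\tfrac13C[S^2]-\tfrac14\beta[S^3].
$$
The Bartlett factor is
$$
b=q^{-1}\big(\tfrac12E|Y|^4-\tfrac13\|\alpha\|^2\big).
$$

Extend the coordinates of $Y$ to an orthonormal basis $Z=(Y,Z')$ of the subspace of $L^2$ spanned by the centred monomials in $Y$ of degree at most three. We use Cramér's condition in the form
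$$
\limsup_{|t|\to\infty}|Ee^{it\cdot Z}|<1.\tag{C}
$$
Let $F_q$ be the $\chi^2_q$ distribution function.

**Theorem A** (Liu and Chen [13, Theorem 1]). *Let $a_n=a+O_p(n^{-1/2})$.*

*(i) If $E|Y|^8<\infty$, then $R_n(\theta_0;a_n)=|Q|^2+O_p(n^{-3/2})$.*

*(ii) If $E|Y|^{18}<\infty$ and (C) holds, then, uniformly in $x>0$,*
$$
P(|Q|^2\le x)=F_q(x)-\frac{b-2a}{n}\,xF_q'(x)+O(n^{-2}).
$$
*In particular, the chi-square approximation has error $O(n^{-2})$ when $a=b/2$.*

### The Cramér condition

The statement in [13] displays Cramér's condition only for $g$. Its proof, however, applies the Bhattacharya–Ghosh theorem [3] to the vector of all monomials of degree at most three. That theorem requires Cramér's condition for the whole vector, which implies (C). Theorem A therefore covers every case covered by the original argument. It also allows linear relations among the monomials.

No proof can manage with the condition on $g$ alone.

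**Theorem B.** *Let $q=1$ and $\gamma>1$. There are a bounded random variable $Y$ and a fixed $x\in[1,4]$ such that $EY=0$, $EY^2=1$, $Ee^{itY}\to0$ as $|t|\to\infty$, and yet, for $a=b/2$, the error $P(Q^2\le x)-F_1(x)$ is not $O(n^{-\gamma})$.*

### Earlier proofs and what is new

The difficulty in Theorem A is to show that the $n^{-1}$ term is a multiple of $xF_q'(x)$. DiCiccio, Hall and Romano [10] established this for ordinary empirical likelihood by calculating the cumulants of the signed root through order four. Chen and Cui [9] extended the calculation to general moment restrictions. Liu and Chen take the stochastic expansion from [10] and follow the same route, omitting the "lengthy but routine" algebra. Mykland [14, 15] explained the cancellations through dual likelihood and the Bartlett identities, which bring in higher-order likelihood theory; see also Bravo [6].

The proof in Sections 2 and 3 uses none of these results. It replaces the cumulant calculation by two one-line cancellations, (6) and (7), and the only moment of $Q$ it evaluates is its mean square. It also avoids the theorem of [3] identifying formal with valid Edgeworth expansions. This proof and Theorem B are the contributions of the paper. Section 4 proves Theorem B and is not needed for Theorem A.

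Several ingredients are borrowed. Factoring the likelihood ratio out of a density is an idea from parametric theory [1, 5]. Changing variables in an Edgeworth density is as in [3]. The parity argument that removes the $n^{-3/2}$ term is from [2].

## 2. Proof of Theorem A(i)

Squaring (1) gives $|Q|^2=|S|^2+\varepsilon W_1+\varepsilon^2W_2+\cdots$, a polynomial in $\varepsilon$ with $O_p(1)$ coefficients, where
$$
\begin{aligned}
W_1&=\tfrac23\alpha[S^3]-B[S^2],\\
W_2&=|(H-B)S|^2+\tfrac23C[S^3]-\tfrac12\beta[S^4]-2a|S|^2.
\end{aligned}\tag{2}
$$
Indeed, in $|r_2|^2+2S\cdot r_3$ the coefficients of $|BS|^2$, $|HS|^2$ and $HS\cdot BS$ are $\frac14+\frac34$, $\frac19+\frac89$ and $-\frac13-\frac53$.

We use the usual duality [16]. Let
$$
L(t)=2\sum_{i=1}^{n+1}\log(1+\varepsilon t\cdot Y_i).
$$
At a stationary point $t$ of $L$, the weights $w_i^*=\{(n+1)(1+\varepsilon t\cdot Y_i)\}^{-1}$ are feasible. They are optimal by the arithmetic–geometric mean inequality, because every feasible $w$ satisfies $\sum w_i(1+\varepsilon t\cdot Y_i)=1$. Hence $R_n(\theta_0;a_n)=L(t)$.

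Eight moments give $\max_i|Y_i|=o_p(\sqrt n)$ and $n^{-1}\sum_{i\le n}Y_i^{\otimes4}=\beta+O_p(\varepsilon)$. Expanding the logarithm, we get, uniformly for $|t-S|\le1$,
$$
L(t)=2t\cdot S-|t|^2+\varepsilon\big(\tfrac23\alpha[t^3]-B[t^2]\big)
+\varepsilon^2\big(\tfrac23C[t^3]-\tfrac12\beta[t^4]-2a\,t\cdot S\big)+O_p(\varepsilon^3).
$$
The coefficient of $\varepsilon$ has gradient $2(H-B)S$ at $t=S$. Put $t_0=S+\varepsilon(H-B)S$ and complete the square:
$$
L(t)=|S|^2+\varepsilon W_1+\varepsilon^2W_2-|t-t_0|^2+O_p\big(\varepsilon|t-t_0|^2+\varepsilon^3\big),
$$
uniformly on the same ball. With probability tending to one, $L(t_0)$ exceeds all values on the boundary, so the maximum over the ball is attained at a stationary point. The last display shows that this maximum is $|Q|^2+O_p(\varepsilon^3)$. ∎

## 3. Proof of Theorem A(ii)

Let $U=\varepsilon\sum_{i\le n}Z_i=(S,V)$, and write $u=(s,v)$ for its values. Let $\phi$ denote the standard normal density in any dimension. Let $k_j(u)$ be the $j$th cumulant of $u\cdot Z$ divided by $j!$, a homogeneous polynomial of degree $j$. The Edgeworth density of $U$ is $\psi=\phi\,(1+\varepsilon p_1+\varepsilon^2p_2+\varepsilon^3p_3)$, where
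$$
1+\varepsilon p_1+\varepsilon^2p_2+\varepsilon^3p_3\equiv e^{-\Delta/2}\exp(\varepsilon k_3+\varepsilon^2k_4+\varepsilon^3k_5)\pmod{\varepsilon^4}.\tag{3}
$$
Here $\Delta$ is the Laplacian, and $e^{-\Delta/2}$ replaces each monomial by its Hermite polynomial. The function $\psi$ has integral one and the same moments as $U$ through order three.

**Edgeworth theorem** ([4, Theorem 20.1]). *If $E|Z|^6<\infty$ and (C) holds, there is $c>0$ such that, uniformly over Borel sets $A$,*
$$
P(U\in A)=\int_A\psi+O\Big(n^{-2}+\int_{(\partial A)^\delta}\phi\Big),\qquad \delta=2e^{-cn},\tag{4}
$$
*where $(\partial A)^\delta$ is the $\delta$-neighbourhood of the boundary of $A$.*

The moment condition holds because $E|Y|^{18}<\infty$.

### Step 1. Two cancellations

For fixed $u$, put $\xi=s\cdot Y$ and $\eta=v\cdot Z'$. Expanding the centred monomials in the basis $Z$ shows that, as functions of $u$,
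$$
B=E[(\xi+\eta)YY^T]=H+\sum_jv_jD_j,\qquad C=E[(\xi+\eta)Y^{\otimes3}],
$$
where $D_j=E[Z_j'YY^T]$. Thus $Q=Q(u)$ is a polynomial, and (2) becomes
$$
\begin{aligned}
W_1&=-\tfrac13E\xi^3-E\xi^2\eta,\\
W_2&=\Big|\sum_jv_jD_js\Big|^2+\tfrac16E\xi^4+\tfrac23E\xi^3\eta-2a|s|^2.
\end{aligned}\tag{5}
$$
As a power series in $\varepsilon$,
$$
\log\frac{\psi(u)}{\phi(Q(u))\,\phi(v)}=\varepsilon\ell_1+\varepsilon^2\ell_2+\cdots,\qquad
\ell_1=p_1+\tfrac12W_1,\quad \ell_2=p_2-\tfrac12p_1^2+\tfrac12W_2.
$$

**Claim.** *As polynomials in $s$, $\ell_1$ has degree at most one and $\ell_2$ has degree at most three.*

We have $p_1=k_3-\frac12\Delta k_3$, where $\Delta k_3$ is linear and $k_3=\frac16E(\xi+\eta)^3$. The first assertion follows from
$$
k_3+\tfrac12W_1=\tfrac12E\xi\eta^2+\tfrac16E\eta^3.\tag{6}
$$

For the second, (3) gives, modulo polynomials of total degree at most two,
$$
p_2-\tfrac12p_1^2\equiv\big(k_4+\tfrac12k_3^2-\tfrac14\Delta(k_3^2)\big)-\tfrac12\big(k_3^2-k_3\Delta k_3\big)=k_4-\tfrac12|\nabla k_3|^2.
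$$
So $\ell_2$ has total degree at most four, and we need only examine its quartic part at $v=0$. There $\nabla k_3=\frac12E[\xi^2Z]$. Since $\xi^2-|s|^2$ lies in the span of $Z$, Parseval's identity gives $|\nabla k_3|^2=\frac14(E\xi^4-|s|^4)$. The quartic part is therefore
$$
\tfrac1{24}\big(E\xi^4-3|s|^4\big)-\tfrac18\big(E\xi^4-|s|^4\big)+\tfrac1{12}E\xi^4=0.\tag{7}
$$
This proves the claim.

### Step 2. Take $Q$ as a coordinate

Consider the map $(s,v)\mapsto(z,v)=(Q(s,v),v)$. On $|u|\le2\log n$ it is within $o(1)$ of the identity in $C^1$. It therefore has a smooth inverse on $|(z,v)|\le\log n$, whose range contains $|u|\le\frac12\log n$. Moreover, $\phi(u)/\phi(z,v)\to1$ uniformly there.

The same holds with $\varepsilon$ replaced by any smaller parameter. Implicit differentiation and Taylor's formula in $\varepsilon$ then give the transformed density
$$
\frac{\psi(u)}{\det\partial_sQ(u)}=\phi(z)\phi(v)\Big\{1+\sum_{j=1}^3\varepsilon^jh_j(z,v)+O\big(\varepsilon^4(1+|z|+|v|)^N\big)\Big\}\tag{8}
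$$
for some fixed $N$ and polynomials $h_j$. Changing the signs of both $\varepsilon$ and $u$ preserves $\psi$ and changes the sign of $Q$. Hence $h_j$ has the parity of $j$.

By (1), the coefficient of $\varepsilon^j$ in $\log\det\partial_sQ$ has degree at most $j$. Subtracting it from $\ell_j$ gives polynomials $m_1,m_2$ that still satisfy the claim. Substituting $s=z-\varepsilon r_2(z,v)+\cdots$ and exponentiating, we find
$$
h_2=m_2-r_2\cdot\nabla_sm_1+\tfrac12m_1^2,
$$
evaluated at $(z,v)$. Thus $h_2$ has degree at most three in $z$.

Put $\pi_j(z)=\int h_j(z,v)\phi(v)\,dv$. Then $\pi_1$ and $\pi_3$ are odd. The polynomial $\pi_2$ is even and has degree at most three, so **it has degree at most two**.

Gaussian tails beyond radius $\frac12\log n$ are smaller than every power of $\varepsilon$. Integrating (8) therefore gives, uniformly over measurable $f$ with $|f(y)|\le1+y$,
$$
\int f(|Q|^2)\,\psi\,du=\int f(|z|^2)\big(1+\varepsilon^2\pi_2(z)\big)\phi(z)\,dz+O(\varepsilon^4).\tag{9}
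$$
In (9) we may replace $\pi_2$ by its average over rotations, which has the form $c_0+c_1|z|^2$. Taking $f=1$ shows that this average is $c_1(|z|^2-q)$.

### Step 3. Identify the constant

Take $f(y)=y$. The right side of (9) is $q+2qc_1\varepsilon^2+O(\varepsilon^4)$.

On the left, $\int|s|^2\psi=q$. The third moments of $\psi$ are $\varepsilon$ times those of $Z$, and $W_1=-\frac13\alpha[s^3]-\sum_jv_jD_j[s^2]$. Together with (5), this gives
$$
\begin{aligned}
\int W_1\psi&=-\varepsilon\Big(\tfrac13\|\alpha\|^2+\sum_j\|D_j\|^2\Big),\\
\int W_2\psi&=\sum_j\|D_j\|^2+\tfrac12E|Y|^4-2aq+O(\varepsilon).
\end{aligned}
$$
The left side of (9) is thus $q+q(b-2a)\varepsilon^2+O(\varepsilon^3)$. Hence $c_1=(b-2a)/2$.

Finally, take $f=1_{[0,x]}$ and $A=\{u:|Q(u)|^2\le x\}$. Since $\int_0^x(y-q)F_q'(y)\,dy=-2xF_q'(x)$, equation (9) reads
$$
\int_A\psi=F_q(x)-\frac{b-2a}{n}\,xF_q'(x)+O(n^{-2}).
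$$
A point of $(\partial A)^\delta$ with $|u|\le\frac12\log n$ satisfies $\big||Q(u)|-\sqrt x\big|\le2\delta$. By the change of variables in Step 2, these points have Gaussian measure $O(\delta)$, uniformly in $x$. The remaining points lie in the negligible Gaussian tail. The error in (4) is therefore $O(n^{-2})$. ∎

This completes the proof of Theorem A.

## 4. Proof of Theorem B

We perturb a smooth law so that its characteristic function hardly changes, while a cubic polynomial in the observation becomes nearly lattice-valued. This forces $Q$ to cluster on the scale $1/n$.

A similar interaction between linear and quadratic terms appears in an example of Götze and van Zwet, reported in [11, Example 1], for a specially constructed sequence of $U$-statistics. Our multiplication of a density by a periodic kernel is in the style of Kaufman [12].

Throughout, $q=1$ and $a=b/2$. Auxiliary letters from Section 3 are reused. Suppose that Theorem B fails for some $\gamma>1$.

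### Step 1. A uniform bound

The probability laws on $[0,1]$ form a complete space under the metric $\|\hat\mu-\hat\nu\|_\infty$, by Lévy's continuity theorem. Let $\mathcal M$ be the closure of those with a density in $C_c^\infty(\mathbb R)$. Every $\mu\in\mathcal M$ satisfies $\hat\mu(t)\to0$, and hence has no atoms.

For $X\sim\mu$, let $Y$ be the standardized version of $X$, and put
$$
e_n(\mu,z)=P_\mu(|Q|\le z)-F_1(z^2),\qquad z\in[1,2].
$$
Here $Q^2-z^2$ is a nonzero polynomial in the observations, with coefficients continuous in $(\mu,z)$. Its zero set is null under a product of atomless laws. Thus $e_n$ is continuous.

By our supposition, the closed sets $\{\sup_nn^\gamma|e_n|\le K\}$, $K\in\mathbb N$, cover $\mathcal M\times[1,2]$. By Baire's theorem, one of them has an interior point $(\mu,z)$, and we may take $1<z<2$ and $\mu$ with a density $f\in C_c^\infty$. So for some $\eta>0$,
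$$
P_\nu(Q\in I)\le|I|+2Kn^{-\gamma}.\tag{10}
$$
This holds for every $n$, every interval $I\subset(z-\eta,z+\eta)$, and every $\nu$ with a smooth density supported in $\operatorname{supp}f$ and $\|\hat\nu-\hat\mu\|_\infty<\eta$.

A common increasing affine transformation changes neither $Q$ nor the metric. We may therefore assume that $\mu$ has mean zero and variance one.

### Step 2. The perturbation

Put
$$
\omega(y)=\sqrt n\,y-\tfrac12zy^2+\tfrac13\varepsilon z^2y^3,\qquad J=\lceil n^{4/5}\rceil.
$$
Let $\Lambda(x)\propto(\sin\pi Jx/\sin\pi x)^4$ be the Jackson kernel, normalized to have mean one. It is a trigonometric polynomial of degree less than $2J$, its Fourier coefficients have modulus at most one, and $\int_{-1/2}^{1/2}x^2\Lambda(x)\,dx=O(J^{-2})$.

For a constant $M\ge1$ chosen below, let $\nu_n$ have density proportional to $f(y)\Lambda(M\omega(y))$. Two integrations by parts give, for fixed $l\ge0$ and $j\ne0$,
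$$
\int y^lf(y)e^{2\pi ijM\omega(y)}\,dy=O(j^{-2}\varepsilon^2).
$$
So the normalizing constant is $1+O(\varepsilon^2)$, and each moment of $\nu_n$ differs from that of $\mu$ by $O(\varepsilon^2)$. In particular, $\nu_n\to\mu$ weakly.

To compare characteristic functions, we bound $\sum_{0<|j|<2J}|I_j|$ uniformly in $\tau\in\mathbb R$, where
$$
I_j=\int f(y)\exp\big\{2\pi iM\big(j\omega(y)-\tau\sqrt n\,y\big)\big\}\,dy.
$$
Van der Corput's estimates [17, Chapter VIII, §1.2] bound $|\int fe^{i\varphi}|$ by $O_f(\lambda^{-1/2})$ if $|\varphi''|\ge\lambda$, and by $O_f(\lambda^{-1})$ if $\varphi'$ is monotone and $|\varphi'|\ge\lambda$. On an interval containing $\operatorname{supp}f$, for large $n$, we have $\omega''\le-1$ and $|\omega'-\sqrt n|\le c$.

- If $|j-\tau|\ge1+2c\varepsilon|j|$, the first-derivative estimate gives $I_j=O(\varepsilon/|j-\tau|)$. These terms sum to $O(\varepsilon\log n)$.
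- Among the remaining indices, if there are any, let $j_*$ have the least absolute value $m$. Each remaining $j$ satisfies $|j-j_*|\le4+8c\varepsilon m$ for large $n$. The second-derivative estimate bounds their total by $O\big((1+\varepsilon m)(Mm)^{-1/2}\big)$. Since $1\le m<2J$, this is $O(M^{-1/2})$.

The implied constants do not depend on $M$. We can therefore fix $M$ so that $\|\hat\nu_n-\hat\mu\|_\infty<\eta$ for all large $n$. From now on the sample has law $\nu_n$, and (10) applies.

The variable $M\omega(X)$ has density $O(\Lambda/(M\sqrt n))$ on an interval of length $O(M\sqrt n)$. Its residue $\zeta\in[-\frac12,\frac12)$ modulo one thus has density $O(\Lambda)$. Hence $\operatorname{var}(\sum_i\zeta_i)=O(n/J^2)=o(\varepsilon)$. For each fixed $\rho>0$, Chebyshev's inequality gives constants $t_n$ such that
$$
P\Big\{\operatorname{dist}\Big(\sum_i\omega(X_i),\ t_n+M^{-1}\mathbb Z\Big)>\rho^2\Big\}=o(\varepsilon).\tag{11}
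$$

### Step 3. A local limit

Let $\sigma=\sqrt n(S-z)$. Let $p$ be the centred normal density whose covariance is that of $(Y,Y^2,Y^3)$ under $\mu$. This covariance is nonsingular because $\mu$ has a density. We claim that, for every bounded box $\mathcal B\subset\mathbb R^3$,
$$
\sqrt n\,P\{(\sigma,B,C)\in\mathcal B\}\longrightarrow\int_{\mathcal B}p(z,y_2,y_3)\,dy_1\,dy_2\,dy_3.\tag{12}
$$

We use the classical Fourier argument, as in [7, Chapter 10]. Choose an integrable function $h(y)=\int\check h(r)e^{iry}dr\ge0$, with $\check h$ continuous and compactly supported, that is positive on the closure of the first side of $\mathcal B$. A dilated Fejér kernel will do. If $\chi_n$ is the characteristic function of $(S,B,C)$, then
$$
\sqrt n\,E\big[h(\sigma)e^{i(u\sigma+vB+wC)}\big]=\int\check h(\varepsilon t-u)\,e^{-itz}\chi_n(t,v,w)\,dt.
$$
By the central limit theorem for bounded triangular arrays, $\chi_n\to\hat p$ pointwise.

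Fix $u,v,w$. On the support of the integrand, $\varepsilon t$ is bounded, and $|\chi_n(t,v,w)|\le e^{-c't^2}$ for some $c'>0$ and all large $n$. For small $|\varepsilon t|$ this follows from Taylor's formula for the characteristic function of one summand. For the other values it follows from locally uniform convergence of that characteristic function, since $|\hat\mu|<1$ away from zero.

By dominated convergence, the integral tends to the Fourier transform of $h(y_1)p(z,y_2,y_3)$. Lévy's theorem gives weak convergence of the corresponding finite measures. Dividing by $h$ on $\mathcal B$ proves (12).

### Step 4. The contradiction

The mean and variance of $\nu_n$ are $O(\varepsilon^2)$ and $1+O(\varepsilon^2)$. Hence, uniformly for bounded $(\sigma,B,C)$,
$$
\sum_i\omega(X_i)=d_n+\sqrt n\big(\sigma-\tfrac12zB\big)+\tfrac13z^2C+O(\varepsilon),
$$
with $d_n$ nonrandom. Substituting $S=z+\varepsilon\sigma$ in (1) now gives
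$$
nQ=d_n'+\sum_i\omega(X_i)+\Pi(\sigma,B)+O(\varepsilon),\tag{13}
$$
where $d_n'$ is nonrandom and, with $\alpha_0$ the third moment of $\mu$,
$$
\Pi(\sigma,B)=-\tfrac12\sigma B+\tfrac38zB^2+\tfrac23\alpha_0z\sigma-\tfrac56\alpha_0z^2B.
$$
The Hessian of $\Pi$ is nonsingular, so $\Pi$ has a critical point $(\sigma_0,B_0)$. For fixed $0<\rho<1$, consider the event
$$
\mathcal E=\{|\sigma-\sigma_0|<\rho,\ |B-B_0|<\rho,\ |C|<1\}.
$$
By (12), $\lim\sqrt n\,P(\mathcal E)\ge\kappa\rho^2$, where $\kappa>0$ does not depend on $\rho$.

On $\mathcal E$ we have $|\Pi(\sigma,B)-\Pi(\sigma_0,B_0)|\le\frac54\rho^2$. Also $Q=z+O(\varepsilon)$, and $nQ$ lies in a nonrandom interval of length $4\rho\sqrt n+O(1)$. By (11) and (13), except on a subset of $\mathcal E$ of probability $o(\varepsilon)$, the value $nQ$ is within $3\rho^2$ of a nonrandom translate of $M^{-1}\mathbb Z$.

For large $n$, this confines $Q$ to at most $5M\rho\sqrt n$ intervals, each of length $6\rho^2/n$ and contained in $(z-\eta,z+\eta)$. By (10),
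$$
\sqrt n\,P(\mathcal E)\le30M\rho^3+O(n^{1-\gamma})+o(1).
$$
Thus $\kappa\rho^2\le30M\rho^3$ for every $\rho\in(0,1)$, which is impossible. ∎
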